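\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{nota}[teo]{Notations}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\I{\mathbb I}\def\J{\mathbb J}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cD{\mathcal D}
\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cK{\mathcal K}\def\hil{\mathcal H}
\def\fA{\mathfrak A}\def\fL{\mathfrak L}\def\fN{\mathfrak N}
\def\eps{\varepsilon}\def\la{\lambda}
\def\EOE{\hfill$\triangle$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\title{Convex potentials and optimal oblique duals\\ with and without group structure}
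\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benac, Massey and Stojanoff proved that a finitely generated frame of translates has a shift generated oblique dual which minimizes all non-decreasing convex potentials under a restriction on the total norm of its generators. We strengthen this theorem and remove its structural hypotheses. For frames generated by countably many vectors under a projective representation of any countable group, we compute the infimum of every convex potential, find the exact range of norms for which it is attained, and show that a local minimizer of one strictly convex potential is a global minimizer of all of them. We then let duals with no group structure compete. For every redundant frame whose canonical dual is localized and has a spectral distribution, we construct a simultaneous minimizer among the localized duals and another among all duals, with explicit values. This decides exactly when the optimal shift generated dual can be improved. Examples show that simultaneous minimizers may fail to exist if localization is dropped, or if the norms of the generators are prescribed separately.
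\end{abstract}

\tableofcontents

\section{Introduction}

Consider closed subspaces $\cV,\cW$ of a separable complex Hilbert space $\hil$ with $\cV\oplus\cW^\perp=\hil$, and a frame $\{f_\alpha\}$ for $\cW$. An oblique dual of this frame is a frame $\{g_\alpha\}$ for $\cV$ such that
$$f=\sum_\alpha\langle f,g_\alpha\rangle\,f_\alpha\qquad\text{for every } f\in\cW .$$
A redundant frame has many oblique duals. The canonical one has the smallest frame operator, but a dual with longer vectors may be better conditioned. One is thus led to fix the size of the dual and to make its spectrum as concentrated as possible. Concentration is measured by the frame potential of Benedetto and Fickus \cite{BF} or, more generally, by the convex potentials of Massey and Ruiz \cite{MR}.

For finite frames this problem was solved in \cite{MRS,BMS14}. Benac, Massey and Stojanoff \cite{BMS} defined convex potentials for the integer translates of $n$ functions in $L^2(\R^k)$. Their main result \cite[Theorem 5.7]{BMS} states that, among the \emph{shift generated} (SG) duals whose generators satisfy $\sum_i\|g_i\|^2\ge w$, a single one minimizes every non-decreasing convex potential. Its frame operator is obtained by water-filling, and all global minimizers of a strictly convex non-decreasing potential have this form \cite[Corollary 5.8]{BMS}. The proof applies the Lidskii and Fan--Pall inequalities to finite matrices in each fiber. Hence it needs a commutative group, finitely many generators, and competitors with the same invariance as the frame.

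Later work has treated neighboring problems: frames of translates with prescribed norms \cite{BMS16}, local minimizers for completions of finite frames \cite{MRiS}, and mixed potentials of a frame and an oblique dual \cite{CKS}. For general groups, the closest earlier work that we know is Han's study of tight duals \cite{Han}. Both the comparison of projections and the difference between structured and unstructured duals already appear there.

In this paper we remove the three hypotheses above. First, Theorem \ref{main} solves the problem for any projective unitary representation of a countable group and any countable set of generators. This includes all shift invariant spaces, Gabor systems over arbitrary lattices, and non-abelian groups. We compute the infimum of each convex potential. We show that a simultaneous minimizer exists exactly when the added energy $t$ does not exceed an explicit threshold $t_*$. For finitely many generators $t_*=\infty$, while for infinitely many every value of $t_*$ occurs. We also show that each \emph{local} minimizer of a strictly convex potential minimizes all convex potentials, which strengthens \cite{BMS} in its own setting.

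Second, we drop the invariance of the duals, and of the frame itself. The potentials of \cite{BMS} are averages over the index set, and in this form they make sense for every dual. Theorems \ref{loc} and \ref{all} give simultaneous minimizers, and their potentials, among localized duals and among all duals. Corollary \ref{compare} characterizes when the optimal SG dual remains optimal among localized duals. It need not: in Example \ref{three} the optimal SG dual has frame bounds $1$ and $3$, while a tight dual of period two has the same energy.

Instead of majorization we use Krein's spectral shift function $\xi$ of the frame operators of the canonical dual and of a competitor. The energy and all the potentials are linear in $\xi$, and duality imposes a pointwise bound on $\xi$. The lower bounds in Theorems \ref{main} and \ref{loc} then follow from the bathtub principle \cite[Theorem 1.14]{LL}.

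Section \ref{s2} collects the background, and Section \ref{s3} proves the lower bound. Invariant duals are treated in Section \ref{s4} and general duals in Section \ref{s5}. Section \ref{s6} gives counterexamples to two further extensions. Two technical proofs are placed in an appendix.

\section{Preliminaries}\label{s2}

Here we recall the parametrization of oblique duals, the von Neumann algebra attached to a group frame, and the spectral shift function.

\medskip\noindent{\bf General Notation}

\medskip\noindent
We write $L(\cK)$ for the bounded operators on $\cK$, $R_X$ for the projection onto the closure of the range of $X$, and $s_+=\max\{s,0\}$. The set of convex functions $\varphi:(0,\infty)\to\R$ is denoted $\Conv$, and $\varphi'_\pm$ are the one-sided derivatives. Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. We put $\|X\|_2=\tau(X^*X)^{1/2}$, and we let $\fL=\{X\in M:\tau(|X|)<\infty\}$, with the complete norm $\|X\|+\tau(|X|)$. The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence of projections.

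\subsection{Oblique duals}

Let $\cV\oplus\cW^\perp=\hil$ with $\cW\ne\{0\}$. Let $\cF=\{f_\alpha\}_{\alpha\in\J}$ be a frame for $\cW$, with synthesis operator $T_\cF$ defined on $\cK=\ell^2(\J)$. A Bessel sequence $\cG$ in $\cV$ is an oblique $\cV$-dual of $\cF$, or a \emph{dual} for short, if and only if $T_\cG T_\cF^*=P_{\cV//\cW^\perp}$, the projection onto $\cV$ along $\cW^\perp$. The canonical dual has synthesis operator $T_0=P_{\cV//\cW^\perp}(T_\cF T_\cF^*)^\dagger T_\cF$, whose range is $\cV$ and whose kernel is $\ker T_\cF$ (see \cite{CE,BMS}).

\begin{nota}\label{not1}
Let $A=T_0^*T_0$ be the Gram operator of the canonical dual, and $T_0=UA^{1/2}$ the polar decomposition. We set
$$P=R_A,\qquad Q=1-P,\qquad a=\min\big(\sigma(A)\setminus\{0\}\big)>0,\qquad E_s=1_{(0,s]}(A).$$
Since $T_\cF^*$ has range $P\cK$, the duality condition reads $(T_\cG-T_0)P=0$. Hence duals correspond bijectively to operators $Z\in PL(\cK)Q$, by $T_\cG=U(A^{1/2}+Z)$. For a given dual we write
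$$T=A^{1/2}+Z,\qquad B=ZZ^*,\qquad S=TT^*=A+B,\qquad H=T^*T .$$
Thus $H$ is the Gram operator of $\cG$ and $USU^*$ is its frame operator. \EOE
\end{nota}

\subsection{Frames generated by groups}\label{groups}

Let $\Gamma$ be a countable group and $\pi$ a projective unitary representation of $\Gamma$ on $\hil$, with $\pi(1)=1$ and $\pi(\gamma)\pi(\gamma')=\chi(\gamma,\gamma')\pi(\gamma\gamma')$. For a finite or countable family $\cF=\{f_i\}_{i\in\I}$ put $E(\cF)=\{\pi(\gamma)f_i\}_{(\gamma,i)\in\Gamma\times\I}$. Suppose that $E(\cF)$ is a frame for $\cW$ and that $\cV$ is $\pi$-invariant. We apply Notations \ref{not1} to $E(\cF)$, with $\J=\Gamma\times\I$. Duals of the form $E(\cG)$ are called \emph{invariant}.

Let $M$ be the commutant of the unitaries $\delta_{\gamma',i}\mapsto\chi(\gamma,\gamma')\delta_{\gamma\gamma',i}$ of $\cK$, for $\gamma\in\Gamma$. It carries the faithful normal semifinite trace
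$$\tau(X)=\sum_{i\in\I}\langle X\delta_{1,i},\delta_{1,i}\rangle .$$
A dual is invariant if and only if its synthesis operator intertwines these unitaries with $\pi$. Both $T_0$ and $U$ do so. Therefore $A\in M$, the canonical dual has the form $E(\{f_i^\#\}_{i\in\I})$, and the invariant duals are those with $Z\in PMQ$. For them,
\begin{equation}\label{energy}
\sum_{i\in\I}\|g_i-f_i^\#\|^2=\|Z\|_2^2=\tau(B).
\end{equation}
By the polar decomposition, a positive $B\in PMP$ comes from an invariant dual if and only if $R_B\precsim Q$.

We use the central decomposition $M=\int_\Omega^\oplus M_x\,d\nu(x)$, $\tau=\int_\Omega\tau_x\,d\nu(x)$, and abbreviate $\tau_x(X_x)$ to $\tau_x(X)$. As $\cK$ is separable, projections in $M$ satisfy
\begin{equation}\label{comp}
R\precsim R'\iff \tau_x(R)\le\tau_x(R')\quad\text{for a.e. }x
\end{equation}
(see \cite[Parts II and III]{Dix}). For the integer translations in $L^2(\R^k)$ this is the usual fiberization: $\Omega=\T^k$, $M_x=L(\ell^2(\I))$, $\tau_x=\tr$, and the invariant duals are the SG duals.

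\subsection{The spectral shift function}

The following is Krein's theorem for positive perturbations, in the semifinite form due to Azamov, Dodds and Sukochev \cite{ADS}. A short proof of this case is included in Section \ref{app}.

\begin{teo}\label{krein}
Let $M$ be any von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $A,B\in M$ be positive, with $\tau(B)<\infty$, and let $S=A+B$. There is a unique compactly supported $\xi\in L^1(\R)$ such that $f(S)-f(A)\in\fL$ and
\begin{equation}\label{trf}
\tau\big(f(S)-f(A)\big)=\int f'(s)\,\xi(s)\,ds\qquad\text{for every } f\in C^\infty(\R).
\end{equation}
Moreover:
\begin{enumerate}
\item $0\le\xi\le\tau(R_B)$, $\int\xi=\tau(B)$, and $\xi=0$ outside $[\min\sigma(A),\|A\|+\|B\|]$.
\item If $\tau(1_{(-\infty,r]}(A))<\infty$, then $\xi(s)=\tau(1_{(-\infty,s]}(A))-\tau(1_{(-\infty,s]}(S))$ for a.e. $s<r$.
\end{enumerate}
\end{teo}

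\section{Convex potentials of invariant duals}\label{s3}

In this section and the next we keep the setting of Section \ref{groups}. With infinitely many generators, norms and potentials may be infinite. We therefore measure both relative to the canonical dual.

\begin{fed}
For $0<t<\infty$, let $\cD_t$ be the set of families $\cG$ such that $E(\cG)$ is a dual of $E(\cF)$ and $\sum_i\|g_i-f_i^\#\|^2=t$. For $\cG\in\cD_t$, let $\xi_\cG$ be the spectral shift function of $A$ and $S$ in the algebra $PMP$. The \emph{relative potential} associated with $\varphi\in\Conv$ is
$$\Delta_\varphi(\cG)=\int\varphi'(s)\,\xi_\cG(s)\,ds .$$
For smooth $\varphi$ it equals $\tau(\varphi(S)-\varphi(A))$, with functional calculus in $PMP$. \EOE
\end{fed}

\begin{rem}\label{finite}
Suppose that $w_0=\sum_i\|f_i^\#\|^2=\tau(A)$ is finite, or equivalently that $\tau(P)<\infty$. This holds whenever $\I$ is finite. Then $\cD_t$ consists of the invariant duals with $\sum_i\|g_i\|^2=w_0+t$. By item 2 of Theorem \ref{krein}, $\Delta_\varphi(\cG)=\tau(\varphi(S))-\tau(\varphi(A))$ for all $\varphi\in\Conv$. For translations, $\tau(\varphi(S))$ is the potential $P_\varphi^\cV(E(\cG))$ of \cite{BMS}. So the problem solved there is to minimize $\Delta_\varphi$ on $\bigcup_{t'\ge t}\cD_{t'}$, with $t=w-w_0$. \EOE
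\end{rem}

\begin{nota}\label{not2}
For $s>0$ we define the following quantities in $[0,\infty]$:
$$N_x(s)=\tau_x(E_s),\quad e(x)=\tau_x(Q),\quad m_x(s)=\min\{N_x(s),e(x)\},\quad m(s)=\int_\Omega m_x(s)\,d\nu(x).$$
The function $m$ is non-decreasing and vanishes on $(0,a)$. It is identically zero exactly when $PMQ=\{0\}$, in which case all the sets $\cD_t$ are empty. From now on we assume that $m\not\equiv0$. \EOE
\end{nota}

\begin{pro}\label{bound}
If $\cG\in\cD_t$, then $0\le\xi_\cG\le m$ a.e. and $\int\xi_\cG=t$.
\end{pro}
\begin{proof}
In view of Eq. \eqref{energy}, only the upper bound needs proof. Fix $r$ with $m(r)<\infty$, and let $z$ be the central projection of the set $\{x:N_x(r)\le e(x)\}$. By uniqueness, $\xi_\cG$ is the sum of the spectral shift functions computed in $zPMP$ and in $(1-z)PMP$. By Theorem \ref{krein}, the first is at most $\tau(zE_r)$ on $(0,r)$, and the second is at most $\tau((1-z)R_B)\le\tau((1-z)Q)$. Thus $\xi_\cG\le m(r)$ a.e. on $(0,r)$. Taking rational $r$, we get $\xi_\cG(s)\le m(s+)=m(s)$ for a.e. $s$.
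\end{proof}

\begin{lem}[Bathtub principle]\label{bath}
Let $m:(0,\infty)\to[0,\infty]$ be any non-decreasing function that vanishes near $0$ but not identically. For $t>0$ and $\varphi\in\Conv$ put
$$c=c(m,t)=\sup\Big\{r:\int_0^r m\le t\Big\},\qquad
L_\varphi(m,t)=\int_0^c\varphi'\,m+\Big(t-\int_0^c m\Big)\varphi'_+(c).$$
If $\xi$ is integrable, compactly supported and $0\le\xi\le m$, then
\begin{equation}\label{deficit}
\int\varphi'\xi-L_\varphi(m,t)=\varphi'_+(c)\Big(\int\xi-t\Big)+\int|\varphi'-\varphi'_+(c)|\;|\xi-m1_{(0,c)}| .
\end{equation}
\end{lem}
\begin{proof}
The functions $\varphi'-\varphi'_+(c)$ and $\xi-m1_{(0,c)}$ are both non-positive on $(0,c)$ and non-negative on $(c,\infty)$. So we may remove the absolute values and expand the product.
\end{proof}

\section{Optimal invariant duals with norm restrictions}\label{s4}

We first decide when $m1_{(0,c)}$ is realized by water-filling. Then we show that every local minimizer arises in this way.

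\subsection{Water-filling in semifinite algebras}

\begin{fed}
A \emph{filling projection at level $c>0$} is a projection $R\in M$ that commutes with $A$ and satisfies $R\le1_{(0,c)}(A)$, $R\precsim Q$ and, for each $s<c$,
\begin{equation}\label{fill}
\tau_x(RE_s)=m_x(s)\qquad\text{for a.e. }x .
\end{equation}
The level $c$ is \emph{admissible} if $\int_0^c m<\infty$ and $m_x$ is right continuous on $(0,c)$ for a.e. $x$. We set
$$t_*=\sup\Big\{\int_0^c m:\ c\text{ is admissible}\Big\}\in[0,\infty].$$
\end{fed}

The admissible levels form an interval, which contains its supremum if that is finite. Hence, for $0<t<\infty$,
\begin{equation}\label{thr}
t\le t_*\iff c=c(m,t)\text{ is admissible and }\int_0^c m=t .
\end{equation}

\begin{lem}\label{filling}
Suppose that $\int_0^c m<\infty$. There is a filling projection $R$ at level $c$ if and only if $c$ is admissible. In this case $B=(c-A)R$ satisfies $\tau(B)=\int_0^c m$, and the spectral shift function of $A$ and $A+B$ is $m1_{(0,c)}$.
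\end{lem}
\begin{proof}
Let $R$ be a filling projection. For a.e. $x$, the function $s\mapsto\tau_x(RE_s)$ is bounded by $m_x$ on $(0,c)$. Hence it is finite, and so right continuous. It also agrees with $m_x$ at the rationals. Thus $m_x(s+)=\tau_x(RE_s)\le m_x(s)$ for $s<c$, and $c$ is admissible.

Conversely, let $c$ be admissible. Put
$$\theta(x)=\min\big\{c,\ \inf\{s:N_x(s)>e(x)\}\big\},$$
and let $z$ be the central projection of the set $\{\theta<c\}$. Let $R_1,R_2\in M$ be the projections with fibers $1_{(0,\theta(x))}(A_x)$ and $1_{\{\theta(x)\}}(A_x)$. Since $\tau_x(R_1)=N_x(\theta(x)-)\le e(x)$, there is $Q_1\le Q$ with $Q_1\sim R_1$.

If $\theta(x)<c$, then $e(x)<\infty$ and $m_x(s)=e(x)$ for $s>\theta(x)$. Right continuity gives $N_x(\theta(x))\ge e(x)$, that is, $\tau_x(R_2)\ge\tau_x(Q-Q_1)$. By Eq. \eqref{comp} there is $R_3\le zR_2$ with $R_3\sim z(Q-Q_1)$. Let $R=R_1+R_3$. Then $R\precsim Q$ and $R\le1_{(0,c)}(A)$, and $R$ commutes with $A$ because $AR_3=\theta R_3$. Both sides of Eq. \eqref{fill} equal $N_x(s)$ if $s<\theta(x)$, and $e(x)$ if $\theta(x)\le s<c$.

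Finally, for smooth $f$, Fubini's theorem gives
$$\tau\big(f(A+B)-f(A)\big)=\tau\big((f(c)-f(A))R\big)=\int_0^c f'(s)\,\tau(RE_s)\,ds=\int_0^c f'm .$$
\end{proof}

The relation $Q=1-P$ was not used in this proof. The lemma therefore holds for any projection $Q\in M$, with $m$ defined accordingly.

\subsection{Local minimizers}

We give $\cD_t$ the distance $\|Z-Z'\|+\|Z-Z'\|_2$. If $\tau(P)<\infty$, it is equivalent to the operator norm distance between synthesis operators. A local minimizer for the distance $(\sum_i\|g_i-g_i'\|^2)^{1/2}$ is also a local minimizer in our sense. The following necessary condition is proved in Section \ref{app}. It requires no smoothness of $\varphi$.

\begin{lem}\label{descent}
Let $\varphi\in\Conv$, and let $Z$ correspond to a local minimizer of $\Delta_\varphi$ on $\cD_t$. Let $Z_\eps\in PMQ$ tend to $Z$ in the above distance as $\eps\downarrow0$, and let $u_\eps$ be unitaries of $PMP$ with $u_\eps-P\in\fL$. Suppose that, for some $k\ge1$,
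$$u_\eps^*(A+Z_\eps Z_\eps^*)u_\eps-S=\eps^kX+o(\eps^k)\quad\text{in }\fL,\qquad \tau(X)=0 .$$
Then there is $Y\in PMP$ commuting with $S$ such that $\varphi'_-(S)\le Y\le\varphi'_+(S)$ and $\tau(YX)\ge0$.
\end{lem}

\begin{pro}\label{local}
Let $\varphi\in\Conv$ be strictly convex, and let $\cG$ be a local minimizer of $\Delta_\varphi$ on $\cD_t$. Then $B=(c-A)R$, where $R$ is a filling projection at level $c=c(m,t)$, and $\int_0^cm=t$.
\end{pro}
\begin{proof}
Put $c=\tau(SB)/t$, $\vartheta=\varphi'_-(c)$ and $R=R_B$.

\emph{Step 1: $SR=cR$.} Apply Lemma \ref{descent} with $k=1$, $Z_\eps=Z+\eps(c-S)Z$ and $u_\eps=P$. Here $X=(c-S)B+B(c-S)$ has trace zero. The function $h(s)=\varphi(s)-\varphi(c)-\vartheta(s-c)$ is positive for $s\ne c$. Convexity gives $(y-\vartheta)(s-c)\ge h(s)$ whenever $\varphi'_-(s)\le y\le\varphi'_+(s)$. Therefore
$$0\le\tau(YX)=-2\,\tau\big((Y-\vartheta)(S-c)B\big)\le-2\,\tau(h(S)B).$$
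So $h(S)B=0$, which means that $SR=cR$. Then $AR=cR-B$ is self-adjoint. Hence $R$ commutes with $A$ and $B=(c-A)R$. As $B\ge0$ has range projection $R$, we get $R\le1_{(0,c)}(A)$. We also know that $R\precsim Q$.

\emph{Step 2: Eq. \eqref{fill} holds.} Its left side never exceeds its right side. Suppose that, for some $s<c$, the inequality is strict on a set of positive measure. Write $Z=B^{1/2}V$ with $VV^*=R$ and $V^*V\le Q$, and put
$$F=(P-R)E_s=1_{(0,s]}(S),\qquad Q'=V^*E_sV\sim RE_s .$$
On that set both $F$ and $Q-Q'$ have non-zero fibers. Hence there is a non-zero partial isometry $W\in\fL$ with $WW^*\le F$ and $W^*W\le Q-Q'$.

Let $C=WZ^*ZW^*$, and let $D$ be the inverse of $(c-S)F$ in $FMF$, so that $0\le D\le(c-s)^{-1}F$. Since $E_sVW^*=0$, we have $\langle Cy,y\rangle<(c-s)\|y\|^2$ for all $y\neq0$ in the range of $W$. Thus $WW^*-(c-s)^{-1}C$ is positive and non-zero. Put $X_0=WW^*-\frac12(DC+CD)$. For every positive invertible $Y_0\in FMF$ that commutes with $D$,
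\begin{equation}\label{pos}
\tau(Y_0X_0)\ge\tau\big(Y_0(WW^*-(c-s)^{-1}C)\big)>0 .
\end{equation}
In particular $\kappa=\tau(X_0)/t>0$. Now define
$$Z_\eps=Z+\eps W-\tfrac12\eps^2(ZW^*DW+\kappa Z),\qquad J=DWZ^*-ZW^*D,$$
and let $u_\eps=e^{\eps J}$, computed in $PMP$. Put $X_1=WZ^*+ZW^*$. From $SZ=cZ$ and $FZ=0$ we obtain
$$[J,S]=X_1,\qquad [J,X_1]=DC+CD-2ZW^*DWZ^*.$$
Also $A+Z_\eps Z_\eps^*=S+\eps X_1+\eps^2X_2+O(\eps^3)$ in $\fL$, where $X_2=WW^*-ZW^*DWZ^*-\kappa B$. Therefore
$$u_\eps^*(A+Z_\eps Z_\eps^*)u_\eps-S=\eps^2\big(X_2-\tfrac12[J,X_1]\big)+O(\eps^3)=\eps^2(X_0-\kappa B)+O(\eps^3).$$
Apply Lemma \ref{descent} with $k=2$ and $X=X_0-\kappa B$, which has trace zero. The resulting $Y$ commutes with $F$ and $D$. Moreover $Y_0=(\vartheta-Y)F\ge(\varphi'_-(c)-\varphi'_+(s))F$, and this constant is positive by strict convexity. Also $\tau((Y-\vartheta)B)\ge\tau((\varphi'_-(S)-\vartheta)B)=0$. By Eq. \eqref{pos},
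$$0\le\tau(YX)=\tau((Y-\vartheta)X)=-\tau(Y_0X_0)-\kappa\,\tau((Y-\vartheta)B)<0,$$
a contradiction.

So $R$ is a filling projection. Finally $t=\tau(B)=\int_0^c\tau(RE_s)\,ds=\int_0^cm$, which forces $c=c(m,t)$.
\end{proof}

\subsection{Existence and structure of optimal invariant duals}

\begin{teo}[Optimal duals in $\cD_t$]\label{main}
Let $\pi$ be a projective unitary representation of a countable group. Let $E(\cF)$ be a frame for $\cW$ with finitely or countably many generators, and let $\cV$ be an invariant subspace with $\cV\oplus\cW^\perp=\hil$. With Notations \ref{not2}, let $t>0$ and $c=c(m,t)$.
\begin{enumerate}
\item For every $\varphi\in\Conv$ we have $\inf_{\cD_t}\Delta_\varphi=L_\varphi(m,t)$, and one sequence in $\cD_t$ is minimizing for all $\varphi$. If $\varphi$ is non-decreasing, this is also the infimum on $\bigcup_{t'\ge t}\cD_{t'}$.
\item For $\cG\in\cD_t$ the following are equivalent:
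\begin{enumerate}
\item $\cG$ minimizes $\Delta_\varphi$ on $\cD_t$ for every $\varphi\in\Conv$;
\item $\cG$ is a local minimizer of $\Delta_\varphi$ on $\cD_t$ for some strictly convex $\varphi$;
\item $S=A(1-R)+cR$ for a filling projection $R$ at level $c$.
\end{enumerate}
\item Such a dual exists if and only if $t\le t_*$. If $\sum_i\|f_i^\#\|^2<\infty$, then $t_*=\infty$.
\end{enumerate}
\end{teo}
\begin{proof}
The lower bounds in item 1 follow from Proposition \ref{bound} and Eq. \eqref{deficit}. If (c) holds, then $\xi_\cG=m1_{(0,c)}$ by Lemma \ref{filling}, so these bounds are attained and (a) holds. Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{local}.

The first claim of item 3 now follows from Lemma \ref{filling} and Eq. \eqref{thr}. If $\tau(P)<\infty$, then $m$ is bounded and almost every $N_x$ is finite, hence right continuous. So all levels are admissible and $t_*=\infty$.

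It remains to construct the minimizing sequence. Let $A_j=2^{-j}\lceil2^jA\rceil\ge A$, and choose projections $Q_j\uparrow Q$ of finite trace. The function of Notations \ref{not2} for the pair $(A_j,Q_j)$ is
$$m^{(j)}(s)=\int_\Omega\min\big\{N_x(2^{-j}\lfloor2^js\rfloor),\,\tau_x(Q_j)\big\}\,d\nu(x).$$
It is bounded and its integrand is right continuous in $s$, so all levels are admissible for this pair. Moreover $m^{(j)}\uparrow m$ a.e. Hence $c_j=c(m^{(j)},t)$ is defined for large $j$, and $c_j\downarrow c$ by monotone convergence.

Lemma \ref{filling} gives positive operators $B_j\in PMP$ with $R_{B_j}\precsim Q$, $\tau(B_j)=t$ and $\|B_j\|\le c_j$. Let $\cG_j\in\cD_t$ be corresponding duals, and $\xi_j=\xi_{\cG_j}$. Then
$$\int2s\,\xi_j=\tau(2AB_j+B_j^2)\le\tau(2A_jB_j+B_j^2)=2ct+\int_0^{c_j}2(s-c)\,m^{(j)} .$$
The part of the last integral over $(c,c_j)$ is at most $2t(c_j-c)$. So the right side tends to $2ct+\int_0^c2(s-c)m$, which is $L_\varphi(m,t)$ for $\varphi(s)=s^2$. By Eq. \eqref{deficit},
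\begin{equation}\label{w1}
\int|s-c|\;|\xi_j-m1_{(0,c)}|\,ds\longrightarrow0 .
\end{equation}
Now let $\varphi\in\Conv$. The functions in Eq. \eqref{w1} are supported in a fixed compact subset of $(0,\infty)$, on which $|\varphi'-\varphi'_+(c)|$ is bounded by some $C_\varphi$. For small $\delta>0$, split the last integral in Eq. \eqref{deficit} at $c-\delta$, $c$ and $c+\delta$. Then Eq. \eqref{w1} yields
$$\limsup_j\Delta_\varphi(\cG_j)-L_\varphi(m,t)\le C_\varphi\int_{c-\delta}^cm+t\big(\varphi'_+(c+\delta)-\varphi'_+(c)\big).$$
The right side tends to $0$ with $\delta$.
\end{proof}

By Remark \ref{finite}, Theorem \ref{main} contains \cite[Theorem 5.7 and Corollary 5.8]{BMS}. The threshold is already present for translations on the line.

\begin{exa}
Let the integer translates of $u_1,u_2,\dots$ form an orthonormal basis of $\cV=\cW=L^2(\R)$. Fix $\beta\ge0$, and put $\la_1=1$ and $\la_j=1+\beta$ for $j\ge2$. Let $\cF$ list each vector $(2\la_j)^{-1/2}u_j$ twice. Then $e(x)=\infty$ and the non-zero eigenvalues of $A_x$ are the $\la_j$. So $m$ equals $0$ on $(0,1)$, $1$ on $[1,1+\beta)$ and $\infty$ on $[1+\beta,\infty)$. Thus $t_*=\beta$. For $t>\beta$ no strictly convex potential has even a local minimizer on $\cD_t$. \EOE
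\end{exa}

\section{Optimal duals without group structure}\label{s5}

We return to an arbitrary frame $\cF=\{f_\alpha\}_{\alpha\in\J}$, with $\J$ countably infinite, and to Notations \ref{not1}.

\subsection{Mean potentials}

Fix non-empty finite sets $\J_1\subsetneq\J_2\subsetneq\cdots$ with union $\J$, and a normalizing constant $n>0$. Let $\Pi_p$ be the projection onto $\ell^2(\J_p)$, and set
$$\omega_p(X)=\frac n{|\J_p|}\tr(\Pi_pX),\qquad
\fA=\big\{X\in L(\cK):\ \|[X,\Pi_p]\|_{HS}^2=o(|\J_p|)\big\}.$$
This is the unital $C^*$-algebra for which $(\Pi_p)$ is a F\o lner sequence (see \cite{Bed}). We call a frame \emph{localized} if its Gram operator lies in $\fA$, that is, if
$$\sum_{\alpha\in\J_p}\ \sum_{\beta\notin\J_p}|\langle g_\alpha,g_\beta\rangle|^2=o(|\J_p|).$$
Averages and conditions of this kind were used for frames by Balan and Landau \cite{BL}.

Below, $\omega$ denotes a weak$^*$ cluster point of $(\omega_p)$. It is a positive functional that vanishes on compact operators, and
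\begin{equation}\label{hyper}
\omega(XY)=\omega(YX)\qquad\text{for }X\in\fA,\ Y\in L(\cK).
\end{equation}
Indeed, $[\Pi_p,X]$ has rank at most $2|\J_p|$, so its trace norm is $o(|\J_p|)$.

Let $\Phi$ be the set of non-decreasing convex functions on $[0,\infty)$ with $\varphi(0)=0$. For a dual with Gram operator $H$, the \emph{mean energy} and the \emph{mean potentials} are given by the sequences $\omega_p(H)$ and $\omega_p(\varphi(H))$, for $\varphi\in\Phi$. For instance,
$$\omega_p(H)=\frac n{|\J_p|}\sum_{\alpha\in\J_p}\|g_\alpha\|^2,\qquad
\omega_p(H^2)=\frac n{|\J_p|}\sum_{\alpha\in\J_p}\sum_{\beta\in\J}|\langle g_\alpha,g_\beta\rangle|^2 .$$

\begin{nota}\label{not3}
We assume that:
\begin{enumerate}
\item the canonical dual is localized, that is, $A\in\fA$;
\item there is a measure $\rho$ such that $\omega_p(f(A))\to\int f\,d\rho$ for all continuous $f$;
\item the mean excess $\bar e=\rho(\{0\})$ satisfies $0<\bar e<n$.
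\end{enumerate}
We put $w_0=\int s\,d\rho(s)$ and $\bar m(s)=\min\{\rho((0,s]),\bar e\}$. For $t>0$, let $\cD_t^{\rm all}$ be the set of all duals with $\liminf_p\omega_p(H)\ge w_0+t$, and let $\cD_t^{\rm loc}$ be the subset of localized ones. A member of either class is \emph{optimal} in it if
$$\limsup_p\omega_p(\varphi(H))\le\liminf_p\omega_p(\varphi(H'))$$
for every $\varphi\in\Phi$ and every member of the class, with Gram operator $H'$. \EOE
\end{nota}

If $\cV=\cW$, then $A$ is the pseudo-inverse of the Gram operator of $\cF$, so item 1 says that $\cF$ is localized. Item 2 always holds along a subsequence of $(\J_p)$. Note that $P$ and $Q$ are continuous functions of $A$, and so belong to $\fA$.

\begin{rem}\label{amen}
In Section \ref{groups}, let $\Gamma$ be infinite and amenable, and let $|\I|=n<\infty$. Take $\J_p=\Lambda_p\times\I$, where $(\Lambda_p)$ is a strictly increasing right F\o lner sequence with union $\Gamma$, such as the centered cubes in $\Z^k$. For $X\in M$ we have $\omega_p(X)=\tau(X)$ and, by dominated convergence,
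$$\|(1-\Pi_p)X\Pi_p\|_{HS}^2=\sum_{\gamma,i,j}|\langle X\delta_{1,i},\delta_{\gamma,j}\rangle|^2\,|\Lambda_p\gamma\setminus\Lambda_p|=o(|\Lambda_p|).$$
Thus $M\subset\fA$, and Notations \ref{not3} apply, with $\bar e=\tau(Q)$, unless $E(\cF)$ is a Riesz basis. All invariant duals are localized. For SG duals, the mean energy is $\sum_i\|g_i\|^2$ and the mean potentials are exactly those of \cite{BMS}. \EOE
\end{rem}

\subsection{Localized duals}

\begin{teo}[Optimal duals in $\cD_t^{\rm loc}$]\label{loc}
With Notations \ref{not3}, the class $\cD_t^{\rm loc}$ has an optimal member for every $t>0$. It satisfies
$$\lim_p\omega_p(\varphi(H))=\int\varphi\,d\rho+L_\varphi(\bar m,t)\qquad\text{for every }\varphi\in\Phi .$$
\end{teo}
\begin{proof}
\emph{Lower bound.} Take a dual in $\cD_t^{\rm loc}$ and a cluster point $\omega$. Since $PHQ=A^{1/2}Z$, we have $Z\in\fA$. By Eq. \eqref{hyper}, $\omega$ is a trace on the $C^*$-algebra generated by $1$, $A$ and $Z$. Its GNS representation generates a von Neumann algebra with a faithful normal finite trace. There the image of $A$ has distribution $\rho$, and the range projection of the image of $B$ has trace at most $\omega(Q)=\bar e$. Theorem \ref{krein}, applied in the corner given by $P$, yields a function $0\le\xi\le\bar m$ with
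$$\omega(\varphi(H))=\omega(\varphi(S))=\int\varphi\,d\rho+\int\varphi'\xi,\qquad \int\xi=\omega(H)-w_0\ge t .$$
By Lemma \ref{bath}, $\int\varphi'\xi\ge L_\varphi(\bar m,t)$.

\emph{A block decomposition.} For the construction we rescale so that $n=1$. Choose positive numbers $\eps_p\downarrow0$ such that $1+\|[A,\Pi_p]\|_{HS}^2\le\eps_p|\J_p|$ and, for each integer $q\geq1$, $\omega_p(A^q)-\int s^qd\rho=O(\eps_p)$. Let $p_1=1$, and let $p_{j+1}$ be the least $p$ with $|\J_p|\ge(1+\sqrt{\eps_{p_j}})|\J_{p_j}|$. Put $D_1=\Pi_{p_1}$, $D_{j+1}=\Pi_{p_{j+1}}-\Pi_{p_j}$ and $d_j=\tr D_j$. Then $\eps_{p_j}|\J_{p_{j+1}}|=o(d_{j+1})$, and therefore
\begin{equation}\label{blocks}
\|[A,D_j]\|_{HS}^2=o(d_j),\qquad d_j^{-1}\tr(D_jA^q)\to\int s^q\,d\rho .
\end{equation}
For $p_j\le p<p_{j+1}$, the rank of $\Pi_p-\Pi_{p_j}$ is at most $\sqrt{\eps_{p_j}}\,|\J_p|$. This has two consequences. Every bounded operator that commutes with all the $D_j$ lies in $\fA$. And if $X$ is bounded and $d_j^{-1}\tr(D_jX)$ converges, then $\omega_p(X)$ has the same limit.

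By Eq. \eqref{hyper}, $\fN=\{X\in\fA:\omega_p(X^*X)\to0\}$ is a closed two-sided ideal of $\fA$. Let $A_j=D_jAD_j$, acting on $D_j\cK$, and $A'=\bigoplus_jA_j$. Induction on $q$ and Eq. \eqref{blocks} give $\|A^qD_j-A_j^qD_j\|^2_{HS}=o(d_j)$. Hence $A-A'\in\fN$, and the eigenvalue distribution of $A_j$ converges weakly to $\rho$.

Put $Q_0=1_{[0,a/2)}(A')$. Take a continuous $f$ with $f(0)=1$ and $f=0$ on $[a/2,\infty)$. Then $Q-f(A')=f(A)-f(A')\in\fN$. Also $f(A')-Q_0\in\fN$, because $\rho((0,a))=0$. Thus $Q-Q_0\in\fN$.

\emph{Construction.} Let $c=c(\bar m,t)$; as $\bar m$ is bounded, $\int_0^c\bar m=t$. Fix $j$, and let $\la_1\le\dots\le\la_{d_j}$ be the eigenvalues of $A_j$, with orthonormal eigenvectors $v_i$. Let $q_j$ be the number of eigenvalues below $a/2$, so that $q_j/d_j\to\bar e$. As in the finite dimensional solution \cite{MRS}, define
$$Z_jv_i=(c-\la_{q_j+i})_+^{1/2}\,v_{q_j+i}\qquad\text{for } i\le\min\{q_j,d_j-q_j\},$$
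and $Z_jv_i=0$ otherwise. For $\varphi\in\Phi$, bounded convergence gives
$$\frac1{d_j}\tr\big(\varphi(A_j+Z_jZ_j^*)-\varphi(A_j)\big)
=\int_0^c\varphi'(s)\,\frac{\min\{q_j,\#\{i>q_j:\la_i\le s\}\}}{d_j}\,ds\to\int_0^c\varphi'\bar m .$$
Let $Z'=\bigoplus_jZ_j$ and $Z=PZ'Q\in\fA$. Then $Z$ defines a localized dual. Since $Z'=(1-Q_0)Z'Q_0$, we have $Z-Z'\in\fN$. Every cluster point $\omega$ vanishes on $\fN$, so
$$\omega(\varphi(H))=\omega(\varphi(S))=\omega\big(\varphi(A'+Z'Z'^*)\big)=\int\varphi\,d\rho+L_\varphi(\bar m,t).$$
Hence $\omega_p(\varphi(H))$ converges to this value. The case $\varphi(s)=s$ shows that the dual belongs to $\cD_t^{\rm loc}$.
\end{proof}

\subsection{Arbitrary duals}

For a dual that is not localized, $\omega$ need not be a trace on the algebra generated by $A$ and $Z$, so Theorem \ref{krein} does not apply. We use the operator monotonicity of the inverse instead. Since $\bar e<n$, the space $P\cK$ is infinite dimensional. Let $a_*\ge a$ be the least point of the essential spectrum of $A|_{P\cK}$.

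\begin{teo}[Optimal duals in $\cD_t^{\rm all}$]\label{all}
With Notations \ref{not3}, the class $\cD_t^{\rm all}$ has an optimal member for every $t>0$. With $b=a_*+t/\bar e$, it satisfies
$$\lim_p\omega_p(\varphi(H))=\int\varphi\,d\rho+t\,\frac{\varphi(b)}b\qquad\text{for every }\varphi\in\Phi .$$
\end{teo}
\begin{proof}
Inverses and functions of $S$ are taken on $P\cK$. Let $\psi(s)=\varphi(s)/s$. For any dual we have $\varphi(H)=T^*\psi(S)T$, $TP=A^{1/2}$ and $TQ=Z$. Since $P\in\fA$, Eq. \eqref{hyper} gives
\begin{equation}\label{split}
\omega(\varphi(H))=\omega\big(A^{1/2}\psi(S)A^{1/2}\big)+\omega\big(Z^*\psi(S)Z\big).
\end{equation}

\emph{Lower bound.} On a bounded interval, each $\varphi\in\Phi$ is an integral of the functions $(s-r)_+$, $r\ge0$, against a positive measure. So we may take $\varphi(s)=(s-r)_+$. Then
$$\psi(S)\ge0\qquad\text{and}\qquad\psi(S)\ge P-rS^{-1}\ge P-rA^{-1}.$$
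Let $0\le f\le1$ be continuous and vanish on $[0,r]$. By Eq. \eqref{hyper}, $\omega(X)\ge\omega(f(A)Xf(A))$ for $X\ge0$. Hence the first term in Eq. \eqref{split} is at least $\int f(s)^2(s-r)\,d\rho$. Letting $f\uparrow1_{(r,\infty)}$, it is at least $\int\varphi\,d\rho$.

For the second term put $K=Z^*Z$, $t'=\omega(K)$ and $b'=a_*+t'/\bar e$. Eq. \eqref{split} for the identity function shows that $t'=\omega(H)-w_0\ge t$. In the Calkin algebra we have $S\ge a_*P+ZZ^*$, and so $Z^*S^{-1}Z\le K(a_*+K)^{-1}$ there. Jensen's inequality for the state $\omega/\bar e$ on $QL(\cK)Q$ and the concave function $s/(a_*+s)$ gives $\omega(K(a_*+K)^{-1})\le t'/b'$. Therefore
$$\omega(Z^*\psi(S)Z)\ge t'(1-r/b')_+\ge t(1-r/b)_+=t\,\varphi(b)/b .$$

\emph{Construction.} There is an orthonormal sequence $(v_j)$ in $P\cK$ with $\|(A-a_*)v_j\|\le2^{-j}$. It tends weakly to zero. Passing to a subsequence, we may assume that $\|\Pi_pv_j\|^2\le2^{-j}$ whenever $|\J_p|\le j^2$. As $\bar e>0$, there is a partial isometry $V$ with $V^*V=Q$ whose range is the closed span of the $v_j$. Then $(A-a_*)V$ is compact. Also $\tr(\Pi_pVV^*)\le|\J_p|^{1/2}+1$, so $\omega(VV^*)=0$ for every cluster point $\omega$.

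Let $Z=(t/\bar e)^{1/2}V$, so that $S=A+(b-a_*)VV^*$. Modulo compact operators we have $AV\equiv a_*V$, and hence, for any $\varphi\in\Phi$,
$$A^{1/2}\psi(S)A^{1/2}\equiv\varphi(A)+a_*\big(\psi(b)-\psi(a_*)\big)VV^*,\qquad Z^*\psi(S)Z\equiv(t/\bar e)\,\psi(b)\,Q .$$
By Eq. \eqref{split}, $\omega(\varphi(H))=\int\varphi\,d\rho+t\psi(b)$ for every $\omega$. The case $\varphi(s)=s$ shows that this dual belongs to $\cD_t^{\rm all}$.
\end{proof}

This dual places the added energy in a subspace of mean dimension zero. Thus Theorem \ref{all} gives the absolute minimum of the mean potentials, while Theorem \ref{loc} is the relevant result when localization matters.

\subsection{Comparison with invariant duals}

\begin{cor}[When invariant duals can be improved]\label{compare}
In the setting of Remark \ref{amen}, assume that $m\not\equiv0$. Let $t>0$, and let $\varphi\in\Phi$ be strictly convex. Then $a_*=a$ and
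$$L_\varphi(m,t)\ \ge\ L_\varphi(\bar m,t)\ >\ t\,\varphi(b)/b .$$
Moreover, the following are equivalent:
\begin{enumerate}
\item $L_\varphi(m,t)=L_\varphi(\bar m,t)$.
\item The optimal invariant duals are optimal in $\cD_t^{\rm loc}$.
\item For a.e. $s<c(m,t)$, either $N_x(s)\le e(x)$ for a.e. $x$, or $N_x(s)\ge e(x)$ for a.e. $x$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $m(s)\le\min\{\int N_x(s)\,d\nu,\int e\,d\nu\}=\bar m(s)$, with equality exactly when the alternative in item 3 holds at $s$. Apply Lemma \ref{bath} to $\bar m$ and $\xi=m1_{(0,c(m,t))}$. It gives the first inequality. It also shows that equality holds if and only if $\xi=\bar m1_{(0,c(\bar m,t))}$ a.e., in which case equality holds for all of $\Phi$. This condition is equivalent to item 3.

A non-zero projection $R\in M$ has infinite rank, because $\omega_p(R)=\tau(R)>0$ for all $p$. Hence $a_*=a$. Since $\bar m\le\bar e\,1_{[a,\infty)}$, Lemma \ref{bath} gives $L_\varphi(\bar m,t)\ge\bar e\,(\varphi(b)-\varphi(a))$. This exceeds $t\varphi(b)/b$, because $\varphi(a)<a\varphi(b)/b$.
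\end{proof}

Item 3 always holds if $M$ is a factor. For translations it holds if all fibers of $\cW$ have dimension at most $n/2$. It fails in the next example.

\begin{exa}\label{three}
Consider the integer translations $T_\ell$ in $L^2(\R)$. Let $\hat f_1=2^{-1/2}1_{[0,1)}$ and $\hat f_2=1_{[1,3/2)}$, and let $\cV=\cW$ be the space they generate. The matrix $A_x$ has eigenvalues $2,1$ on one half of $\T$, and $2,0$ on the other. Thus $w_0=5/2$, $\bar e=1/2$, $m=\frac121_{[2,\infty)}$ and $\bar m=\frac121_{[1,\infty)}$. Take $t=1/2$ and $\varphi(s)=s^2$. The least frame potential is
$$7\ \text{ for SG duals},\qquad 6\ \text{ for localized duals},\qquad 11/2\ \text{ for all duals}.$$
The optimal SG dual has frame bounds $1$ and $3$. An optimal localized dual is given by $g_{\ell,1}=2T_\ell f_1$ and $g_{\ell,2}=(1+(-1)^\ell)T_\ell f_2$. It is tight, with bound $2$. \EOE
\end{exa}

\section{Limits of simultaneous optimality}\label{s6}

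Frames of translates with individually prescribed norms admit optimal designs \cite{BMS16}. One might therefore hope to prescribe each $\|g_i\|$ in Theorem \ref{main}. One might also hope to drop item 1 of Notations \ref{not3} from Theorem \ref{all}. Both extensions are false.

\begin{pro}
There are a frame of translates $E(\{f_1,f_2\})$ in $L^2(\R)$ and numbers $w_1,w_2$ such that the set of SG duals with $\|g_i\|^2=w_i$ for $i=1,2$ is non-empty, but none of its members minimizes all the potentials with $\varphi\in\Phi$. The same holds for the restrictions $\|g_i\|^2\ge w_i$.
\end{pro}
\begin{proof}
Let $h$ take the values $1,2,3$ on the three thirds of $[0,1)$. Put $\hat f_1=\hat f_2=(2h)^{-1}1_{[0,1)}$ and $\cV=\cW$. The SG duals are given by $\hat g_1=h+z$ and $\hat g_2=h-z$ with $z\in L^\infty[0,1)$. Their potentials are $\int_0^1\varphi(y)$, where $y=2(h^2+|z|^2)$. Let $w_1,w_2$ be the squared norms obtained for $z=h+\frac12\sqrt{-1}$. The restrictions become
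$$\|z\|^2=\|h\|^2+\tfrac14,\qquad \operatorname{Re}\langle z,h\rangle=\|h\|^2 .$$
They imply that $z$ and $h$ are linearly independent over $\R$, and that $\|z-h\|^2=1/4$.

Suppose that $z$ minimizes both $\int y^2$ and $\int y^3$. Lagrange multipliers in $L^\infty$ give real constants such that
$$(y-\alpha)z=\beta h\qquad\text{and}\qquad(y^2-\alpha')z=\beta'h\qquad\text{a.e.}$$
If $\beta\ne0$, then $\beta(y^2-\alpha')=\beta'(y-\alpha)$, so $y$ takes at most two values. Since $y=2h^2(1+\beta^2/(y-\alpha)^2)$, the same is true of $h$, which is false. If $\beta=0$, then $y$ is constant on $\{z\ne0\}$. But $\|z-h\|^2<1/3$, so each third contains a set of positive measure where $|z-h|<1$, and hence $z\neq0$. On these sets $y<10$ in the first third and $y>18$ in the last, again a contradiction.

Under the restrictions $\|g_i\|^2\ge w_i$, a minimizer for $\varphi(s)=s$ satisfies both with equality. So the second claim follows from the first.
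\end{proof}

\begin{pro}
There are a frame and sets $\J_p$ satisfying items 2 and 3 of Notations \ref{not3} such that, for some $t>0$, the class $\cD_t^{\rm all}$ has no optimal member.
\end{pro}
\begin{proof}
Let $(u_j)_{j\ge1}$ be an orthonormal basis of $\cV=\cW=\hil$. Put $f_{j,1}=f_{j,2}=\kappa_ju_j$, with $\kappa_j=1$ for odd $j$ and $\kappa_j=1/3$ for even $j$. Take $n=1$ and
$$\J_p=\{(j,1):j\le p\}\cup\{(j,2):j^2\le p\}.$$
Then $\rho$ has masses $\frac12,\frac14,\frac14$ at $0,\frac12,\frac92$. Choose $t$ so that $w_0+t=5$. The dual $g_{j,1}=\kappa_j^{-1}u_j$, $g_{j,2}=0$ has mean energy $5$, and mean potential $4$ for $(s-1)_+$. The dual $g_{j,1}=\sqrt5\,u_j$, $g_{j,2}=(\kappa_j^{-1}-\sqrt5)u_j$ has mean energy $5$, and mean potential $0$ for $(s-7)_+$.

Suppose that $H$ is the Gram operator of an optimal dual, and let $\mu$ be its distribution under a cluster point $\omega$. Then $\int s\,d\mu\ge5$, $\int(s-1)_+d\mu\le4$ and $\int(s-7)_+d\mu=0$. So the probability measure $\mu$ is carried by $[1,7]$ and has mean $5$. As $1/s\le(8-s)/7$ on $[1,7]$, we get $\omega(H^\dagger)\le3/7$.

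On the other hand, let $G=T_\cF^*T_\cF$. Duality gives $HGH=H$, so $H^\dagger=R_HGR_H$. Since $\omega(1-R_H)=\mu(\{0\})=0$, we get $\omega(H^\dagger)=\omega(G)=5/9>3/7$, a contradiction.
\end{proof}

\section{Appendix: trace formulas}\label{app}

\begin{proof}[Proof of Theorem \ref{krein}]
Uniqueness is clear. Write $n_A(s)=\tau(1_{(-\infty,s]}(A))$ and $R=R_B$. We have
$$1_{(-\infty,s]}(S)\wedge1_{(s,\infty)}(A)=0,\qquad 1_{(-\infty,s]}(A)\wedge(1-R)\wedge1_{(s,\infty)}(S)=0 .$$
Hence $n_S\le n_A\le n_S+\tau(R)$. If $\tau(1)<\infty$, then $\xi=n_A-n_S$ has all the required properties.

Suppose next that $\tau(R)<\infty$. Let $P_j$ be the supremum of the range projections of $R,AR,\dots,A^jR$. It has finite trace. Put $A_j=P_jAP_j$, so that $RA_j^iR=RA^iR$ for $i\le j$. Expanding the powers, we get
$$\tau\big((A+B)^q-A^q\big)=\tau\big((A_j+B)^q-A_j^q\big)\qquad\text{for }q\le j .$$
Take a weak$^*$ cluster point in $L^\infty$ of the spectral shift functions of $A_j$ and $A_j+B$ in $P_jMP_j$. It satisfies item 1, and Eq. \eqref{trf} for polynomials.

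In general, the spectral theorem gives $B=\sum_kB_k$ in $\fL$, with $B_k\ge0$ and $\tau(R_{B_k})<\infty$. Add the $B_k$ one at a time and sum the resulting non-negative functions. The sum $\xi$ again satisfies item 1, and Eq. \eqref{trf} for polynomials.

Power series extend Eq. \eqref{trf} to $f(s)=e^{iys}$, $y\in\R$. Duhamel's formula gives $\tau(|e^{iyS}-e^{iyA}|)\le|y|\tau(B)$. So Fourier inversion extends Eq. \eqref{trf} to $C_c^\infty(\R)$, and hence to $C^\infty(\R)$.

Finally, let $n_A(r)<\infty$. For $f\in C_c^\infty(-\infty,r)$, the left side of Eq. \eqref{trf} equals $\int f'(n_A-n_S)$. Thus $\xi-(n_A-n_S)$ is a.e. constant on $(-\infty,r)$. It vanishes on the negative axis, and item 2 follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{descent}]
We work in $PMP$. If $u$ is unitary and $u-P\in\fL$, then for every $C\in PMP$,
\begin{equation}\label{unit}
\tau(u^*Cu-C)=\tau\big(u^*[C,u-P]\big)=0 .
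\end{equation}
Hence $\|Z_\eps\|_2^2=t+o(\eps^k)$. Rescaling $Z_\eps$, we may assume that it defines a dual $\cG_\eps\in\cD_t$. Put $S_\eps=u_\eps^*(A+Z_\eps Z_\eps^*)u_\eps$ and $X_\eps=S_\eps-S$. For small $\eps$, all the spectra and the supports of the spectral shift functions lie in a fixed compact interval $I\subset(0,\infty)$.

We need a form of Klein's inequality. Using $S_\eps^q-S^q=\sum_{i+j=q-1}S_\eps^iX_\eps S^j$ and its adjoint, we find
$$q\,\tau(S_\eps^{q-1}X_\eps)-\tau(S_\eps^q-S^q)=\sum_{i+j=q-2}(i+1)\,\tau(S_\eps^iX_\eps S^jX_\eps).$$
Left multiplication by $S_\eps$ and right multiplication by $S$ are commuting self-adjoint operators on $L^2(PMP,\tau)$. Let $\eta$ be their joint spectral measure at the vector $X_\eps$. The last identity says that, for polynomials $f$,
$$\tau(f'(S_\eps)X_\eps)-\tau\big(f(S_\eps)-f(S)\big)=\iint\frac{f(s)-f(r)-f'(r)(s-r)}{(s-r)^2}\,d\eta(r,s).$$
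The right side is non-negative if $f$ is convex on $I$. There are such polynomials whose derivatives converge pointwise and boundedly to $\varphi'_+$ on $I$: apply Bernstein approximation to the continuous non-decreasing functions $j\int_s^{s+1/j}\varphi'$. By local minimality and Eqs. \eqref{trf} and \eqref{unit}, for small $\eps$,
$$0\le\Delta_\varphi(\cG_\eps)-\Delta_\varphi(\cG)\le\tau\big(\varphi'_+(S_\eps)X_\eps\big)=\eps^k\Big(\tau\big(\varphi'_+(S_\eps)X\big)+o(1)\Big).$$

Let $Y$ be a weak$^*$ cluster point of $\varphi'_+(S_\eps)$ as $\eps\downarrow0$. Then $\tau(YX)\ge0$. Since $S_\eps\to S$ in norm, $Y$ commutes with $S$, and $f_1(S)\le Y\le f_2(S)$ for all continuous $f_1\le\varphi'_+\le f_2$ on $I$. Now $\varphi'_-$ is an increasing limit of such functions $f_1$, and $\varphi'_+$ is a decreasing limit of such functions $f_2$. Hence $\varphi'_-(S)\le Y\le\varphi'_+(S)$.
\end{proof}

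\end{document}
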